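\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Euler Classes and Uniform Property $\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toms's theorem that a simple, separable, unital,
nuclear C$^*$-algebra can fail to have uniform property $\Gamma$. The example
is an AH algebra of quadratic dimension growth with two distinguished
projections $p$ and $q$. An Euler class forces every contraction in $qAp$ to be
small in some trace. Uniform property $\Gamma$ would splice two sections of the
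Hopf bundle into a contraction that is large in every trace. The argument works
directly from the definition and uses no Schubert calculus, complemented
partitions of unity, or comparison theory.
\end{abstract}

\maketitle

\section{Introduction}

Murray and von Neumann used property $\Gamma$ to tell the hyperfinite
$\mathrm{II}_1$ factor apart from the free group factors \cite{MvN}.
Castillejos, Evington, Tikuisis, White and Winter introduced a C$^*$-algebraic
version, uniform over all traces, in their work on the Toms--Winter conjecture
\cite{CETWW}. Problem XIX of \cite{STW} asks whether this uniform property
$\Gamma$ is automatic for simple, separable, unital, nuclear, non-elementary
C$^*$-algebras with traces. Vaccaro showed that it is for approximately
homogeneous (AH) algebras of stable rank one \cite{Vaccaro}. Toms showed that in
general it is not \cite{Toms}. We give a simpler proof of his result, including
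its two refinements.

\begin{theorem}[Toms]\label{main}
There is a unital, simple, separable, nuclear, non-elementary C$^*$-algebra $A$
with $T(A)\neq\varnothing$ which does not have uniform property $\Gamma$.
Moreover:
\begin{enumerate}
\item $A$ is the inductive limit of the endomorphism algebras of vector bundles
$E_n$ over compact manifolds $X_n$ with
$\frac13<\dim(X_n)/\rank(E_n)^2\leq\frac12$;
\item $A$ contains two projections which agree on all traces but are not
Murray--von Neumann equivalent in the uniform tracial completion of $A$.
\end{enumerate}
\end{theorem}

The growth rate in (1) is optimal: Kessinger and Toms prove that simple unital
non-elementary AH algebras of subquadratic growth have uniform property $\Gamma$
\cite{KT}. We do not use their theorem.

The proof in \cite{Toms} has three parts. A Schubert calculus computation
produces a non-simple system with pairs of bundles between which every bundle
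map vanishes somewhere. Point evaluations are then inserted, and the bundles are
shown to converge to inequivalent projections in the tracial completion of the
simple limit. Finally, uniform property $\Gamma$ is ruled out because it implies
complemented partitions of unity \cite{CETWW,CETW}, which in turn imply that
traces compare projections in the completion \cite{CCEGSTW,ET}.

Our main simplification is to remove this last part. The bundles obstruct much
more than equivalence: for suitable projections $p,q\in A$ of trace $\frac12$,
every contraction $v\in qAp$ has $\tau(v^*v)\leq\frac19$ for some trace $\tau$.
So there is no need to construct a partial isometry. The first building block
contains $s,t\in qAp$ with $s^*s+t^*t=p$. If $f$ is a central projection that
halves all traces, as provided by the definition of uniform property $\Gamma$,
then
\[
   w=sf+t(1-f)
\]
has $\tau(w^*w)=\frac14$ for every limit trace $\tau$, which is already a
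contradiction. The gap between $\frac19$ and $\frac14$ also leaves room for the
point evaluations. We can therefore build the simple algebra at once and take
$p$ and $q$ from its first stage.

The vanishing obstruction and the twisted product maps that preserve it are due
to Toms, and our system is a variant of his. Lemma~\ref{euler} is a many-block
version of his propagation lemma. He observes in \cite[Section~2]{Toms} that his
Thom--Porteous class is an Euler class; working with that class throughout
reduces the computation to the Whitney product formula. The use of Euler
classes, products, line bundle twists and sparse point evaluations in simple AH
algebras goes back to Villadsen \cite{V1,V2}. Elliott, Li and Niu use a related
vanishing argument for the generator problem \cite{ELN}. Gluing elements along
central projections is the basic technique of \cite{CETWW,CETW}, and $w$ is its
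most elementary instance.

We fix notation. For a unital separable C$^*$-algebra $A$ whose set $T(A)$ of
tracial states is nonempty, put
$\|a\|_{2,u}=\sup_{\tau\in T(A)}\tau(a^*a)^{1/2}$. Given a free ultrafilter
$\omega$ on $\mathbb N$, let
\[
   A^\omega=\ell^\infty(A)\big/\{(a_m):\lim_{m\to\omega}\|a_m\|_{2,u}=0\}.
\]
A \emph{limit trace} on $A^\omega$ is one of the form
$(a_m)\mapsto\lim_{m\to\omega}\tau_m(a_m)$ with $\tau_m\in T(A)$. By definition
\cite[Definition~2.1]{CETWW}, $A$ has \emph{uniform property $\Gamma$} if for
every $k$ there are projections $f_1,\dots,f_k\in A^\omega\cap A'$ with sum $1$
such that $\tau(af_i)=\tau(a)/k$ for all $i$, all $a\in A$ and all limit traces
$\tau$. We only need $k=2$. The \emph{uniform tracial completion} $A^u$ consists
of the bounded $\|\cdot\|_{2,u}$-Cauchy sequences modulo the null sequences, so
there is a $*$-homomorphism $A^u\to A^\omega$ which fixes constant sequences.

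Section~\ref{sec:model} recalls the Euler class and describes the first building
block. Section~\ref{sec:system} constructs $A$, Section~\ref{sec:euler}
propagates the Euler class, and Section~\ref{sec:trace} proves
Theorem~\ref{main}.

\section{The Euler class obstruction and the initial model}\label{sec:model}

\subsection{Forced vanishing of bundle maps}
Vector bundles are complex and carry Hermitian metrics, and cohomology has
rational coefficients. A bundle $V$ of rank $r$ over a compact manifold $X$ has
an Euler class $e(V)\in H^{2r}(X)$. We use the K\"unneth formula and the
following textbook facts \cite[\S\S9, 14]{MS}, \cite[\S20]{BT}.
\begin{itemize}
\item[(E1)] The Euler class commutes with pullback, and
$e(V\oplus W)=e(V)e(W)$.
\item[(E2)] If $e(V)\neq0$, then every continuous section of $V$ has a zero.
\item[(E3)] Let $L$ be the tautological line bundle over $\CP^N$ and $h=e(L)$.
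Then $H^*(\CP^N)=\mathbb Q[h]/(h^{N+1})$, and the tensor powers of $L$ satisfy
$e(L^j)=jh$ for $j\in\mathbb Z$.
\end{itemize}
A bundle map $P\to Q$ is a section of $\Hom(P,Q)=P^*\otimes Q$. By (E2), it must
vanish somewhere if $e(\Hom(P,Q))\neq0$.

We write $\End(E)$ for the homogeneous C$^*$-algebra of continuous endomorphisms
of a bundle $E$, and $\tr_x$ for the normalized trace of the fiber over $x$.

\subsection{The initial model on the sphere}
Over $X_1=\CP^1$, let $P_1$ be the trivial line bundle and let
$Q_1=L\subset\CP^1\times\mathbb C^2$. Put $E_1=P_1\oplus Q_1$ and
$A_1=\End(E_1)$, and let $p,q\in A_1$ be the projections onto $P_1$ and $Q_1$.

Define $s,t\in qA_1p$ by letting $s(x)$ and $t(x)$ send
$1\in\mathbb C=(P_1)_x$ to the orthogonal projections of $(1,0)$ and $(0,1)$
onto the line $x$. If $x$ is spanned by the unit vector $(\alpha,\beta)$, these
two vectors have lengths $|\alpha|$ and $|\beta|$. Hence
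\begin{equation}\label{st}
   s^*s+t^*t=p,\qquad ss^*+tt^*=q.
\end{equation}
Since $p+q=1$, every tracial state on $A_1$ takes the value $\frac12$ on both
$p$ and $q$.

\section{The inductive construction}\label{sec:system}

For $n\geq1$ set
\[
   k_n=10^n,\qquad d_n=\prod_{i<n}k_i,\qquad r_n=\prod_{i<n}(k_i+1),\qquad
   N_n=k_n(k_n-1)d_n^2.
\]
Then $d_1=r_1=1$ and
\begin{equation}\label{ratio}
   0\leq 1-\frac{d_n}{r_n}\leq\sum_{i<n}\frac1{k_i+1}<\frac19.
\end{equation}
Define compact connected manifolds by
\[
   X_{n+1}=X_n^{k_n}\times\CP^{N_n}.
\]
Since $k_nd_n^2+N_n=d_{n+1}^2$, induction gives $\dim(X_n)=2d_n^2$.

Let $\pi_1,\dots,\pi_{k_n}\colon X_{n+1}\to X_n$ be the coordinate projections.
The inverse limit $Y$ of the spaces $X_n$ along the maps $\pi_1$ is compact and
metrizable, and it maps onto each $X_n$. Choose a sequence $(y_n)$ in $Y$ that
visits every nonempty open set infinitely often, and let $z_n\in X_n$ be the
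image of $y_n$. Let $\pi_0\colon X_{n+1}\to X_n$ be the constant map with value
$z_n$.

Writing $L$ also for the pullback to $X_{n+1}$ of the tautological bundle over
$\CP^{N_n}$, define
\[
   E_{n+1}=\bigoplus_{j=0}^{k_n}\pi_j^*E_n\otimes L^j,\qquad
   A_{n+1}=\End(E_{n+1}),\qquad
   \phi_n(a)=\bigoplus_{j=0}^{k_n}\pi_j^*a\otimes1_{L^j}.
\]
The bundle $E_n$ has rank $2r_n$, and each $\phi_n\colon A_n\to A_{n+1}$ is a
unital injective $*$-homomorphism. Let $A=\varinjlim(A_n,\phi_n)$. We regard the
$A_n$ as an increasing sequence of subalgebras of $A$.

\begin{lemma}\label{simple}
The AH algebra $A$ is unital, separable, nuclear, non-elementary and simple.
\end{lemma}

\begin{proof}
It is unital, separable and nuclear because each $A_n$ is, and it is
non-elementary because it is unital and infinite-dimensional.

A nonzero closed ideal of $A$ contains a nonzero element $a$ of some $A_m$.
Choose $n\geq m$ such that $a$ is nonzero at the image of $y_n$ in $X_m$.
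Following the summands with $j=1$, we see that $a$, as an element of $A_n$, is
nonzero at $z_n$. The summand with $j=0$ then shows that $a$, as an element of
$A_{n+1}$, is nonzero at every point. Such an element lies in no proper ideal of
$A_{n+1}$, so our ideal contains $1$.
\end{proof}

\section{Propagation of forced vanishing}\label{sec:euler}

The ranges $pE_n$ and $qE_n$ of $p,q\in A_n$ are bundles of rank $r_n$. Omitting
the summand $j=0$ at every step gives subbundles $P_n\subseteq pE_n$ and
$Q_n\subseteq qE_n$ of rank $d_n$:
\[
   P_{n+1}=\bigoplus_{j=1}^{k_n}\pi_j^*P_n\otimes L^j,\qquad
   Q_{n+1}=\bigoplus_{j=1}^{k_n}\pi_j^*Q_n\otimes L^j.
\]

\begin{lemma}\label{euler}
For every $n$, the bundle $V_n=\Hom(P_n,Q_n)$ has nonzero Euler class. In
particular, every bundle map $P_n\to Q_n$ has a zero.
\end{lemma}

\begin{proof}
For $n=1$ we have $V_1\cong L$, so (E3) applies. Suppose that $e(V_n)\neq0$, and
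abbreviate $k=k_n$, $d=d_n$, $N=N_n$. Separating the diagonal blocks from the
others gives $V_{n+1}\cong D\oplus W$, where
\[
   D=\bigoplus_{j=1}^k\pi_j^*V_n,\qquad
   W=\bigoplus_{\substack{1\leq i,j\leq k\\ i\neq j}}
     \Hom(\pi_i^*P_n,\pi_j^*Q_n)\otimes L^{j-i}.
\]
Identify $H^*(X_{n+1})$ with $H^*(X_n^k)\otimes H^*(\CP^N)$. By (E1) we have
$e(D)=u\otimes1$, where $u=e(V_n)^{\otimes k}\neq0$. The degree of $u$ is
$2kd^2=\dim(X_n^k)$, so $u$ annihilates every class of positive degree on
$X_n^k$.

On a slice $\{y\}\times\CP^N$, the $(i,j)$ summand of $W$ is a sum of $d^2$
copies of $L^{j-i}$. As $k(k-1)d^2=N$, the restriction of $e(W)$ to the slice is
$ch^N$, where
\[
   c=\prod_{i\neq j}(j-i)^{d^2}\neq0.
\]
Since $X_n^k$ is connected, $e(W)$ equals $1\otimes ch^N$ plus terms of positive
degree on $X_n^k$. Therefore
\[
   e(V_{n+1})=e(D)e(W)=u\otimes ch^N\neq0.\qedhere
\]
\end{proof}

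\begin{remark}
The factor $\CP^{N_n}$ supplies one complex dimension for each matrix entry in
the off-diagonal blocks. This is why the dimension growth is quadratic.
\end{remark}

\section{The tracial obstruction}\label{sec:trace}

\subsection{Every contraction from $p$ to $q$ is small in some trace}

\begin{proposition}\label{small}
For every contraction $v\in qAp$ there is $\tau\in T(A)$ with
$\tau(v^*v)\leq\frac19$. In particular, $T(A)\neq\varnothing$. Likewise, for
every contraction $w\in qA^\omega p$ there is a limit trace $\tau$ with
$\tau(w^*w)\leq\frac19$.
\end{proposition}

\begin{proof}
Choose contractions $v_n\in qA_np$ converging in norm to $v$. By
Lemma~\ref{euler}, the compression of $v_n$ to a bundle map $P_n\to Q_n$
vanishes at some point $x_n\in X_n$. Thus $v_n(x_n)$, viewed as an
$r_n\times r_n$ matrix from $(pE_n)_{x_n}$ to $(qE_n)_{x_n}$, has a
$d_n\times d_n$ block of zeros. Its nonzero entries lie in the remaining
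$r_n-d_n$ rows and $r_n-d_n$ columns, so its rank is at most $2(r_n-d_n)$. By
\eqref{ratio},
\[
   \tr_{x_n}(v_n^*v_n)\leq\frac{2(r_n-d_n)}{2r_n}<\frac19.
\]
Extend $\tr_{x_n}$ from $A_n$ to a state $\sigma_n$ on $A$, and let $\tau$ be a
weak$^*$ cluster point of $(\sigma_n)$. Since $\sigma_n$ is tracial on $A_m$ for
$n\geq m$, we have $\tau\in T(A)$. Since $v_n\to v$ in norm,
$\tau(v^*v)\leq\frac19$.

For the last assertion, lift $w$ to a sequence of contractions $w_m\in A$.
Replacing $w_m$ by $qw_mp$, we may assume that $w_m\in qAp$. Choose
$\tau_m\in T(A)$ with $\tau_m(w_m^*w_m)\leq\frac19$ and take the limit trace
defined by $(\tau_m)$.
\end{proof}

\subsection{Failure of uniform property $\Gamma$}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{simple} and Proposition~\ref{small}, $A$ is unital, simple,
separable, nuclear and non-elementary, and it has a trace. Every trace on $A$,
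and every limit trace on $A^\omega$, restricts to a tracial state on $A_1$ and
so takes the value $\frac12$ on $p$ and $q$.

Suppose that $A$ has uniform property $\Gamma$. Then there is a projection
$f\in A^\omega\cap A'$ with $\tau(af)=\frac12\tau(a)$ for all $a\in A$ and all
limit traces $\tau$. Put
\[
   w=sf+t(1-f).
\]
As $f$ commutes with $A$, we have $w\in qA^\omega p$, and \eqref{st} gives
\[
   w^*w=s^*s\,f+t^*t\,(1-f)\leq p.
\]
So $w$ is a contraction, and every limit trace $\tau$ satisfies
\[
   \tau(w^*w)=\tfrac12\tau(s^*s)+\tfrac12\tau(t^*t)=\tfrac12\tau(p)=\tfrac14.
\]
This contradicts Proposition~\ref{small}. Hence $A$ does not have uniform
property $\Gamma$.

For (1), note that $\dim(X_n)/\rank(E_n)^2=\frac12(d_n/r_n)^2$, which lies in
$(\frac{32}{81},\frac12]$ by \eqref{ratio}.

For (2), we have seen that $p$ and $q$ agree on all traces. If they were
equivalent in $A^u$, they would be equivalent in $A^\omega$. A partial isometry
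$w\in qA^\omega p$ with $w^*w=p$ would have $\tau(w^*w)=\frac12$ for every limit
trace $\tau$, which again contradicts Proposition~\ref{small}.
\end{proof}

\end{document}
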